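\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{RHP}[theorem]{RHP}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bv}{\mathbf v}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
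\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\res}{res}

\title{The soliton gas condensate of the focusing nonlinear Schr\"odinger equation on macroscopic space-time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$-soliton solutions of the focusing nonlinear Schr\"odinger equation whose eigenvalues fill an analytic arc and whose norming constants are of order one. For a horizontal segment, Gkogkou, Mazzuca and McLaughlin showed that on compact sets of $(x,t)$ such a solution is an elliptic wave up to an error $O(1/\log N)$. We describe the $N$-soliton solution uniformly in the region $-\delta N\le x\le\delta\log N$, $|t|\le\delta(\log N+|x|)$, which holds a positive fraction of its mass, for data analytic in an explicit domain. There it is a modulated elliptic wave, up to an error $O((\log N+|x|)^{-2}+N^{-1})$. The modulation is caused by the discreteness of the spectrum and obeys the Whitham equations. For the segment, the unmodulated wave remains correct for $|x|=o(N^{2/3})$, and the exponent $2/3$ is sharp. On compact sets, an explicit shift of the wave lowers the error to $O(1/\log^2N)$.
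\end{abstract}

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad (x,t)\in\R^2,
\end{equation}
governs wave envelopes in optical fibers and on deep water. Zakharov and Shabat \cite{ZS} solved it by the inverse scattering transform. In their theory an eigenvalue $\lambda\in\C_+$ corresponds to a soliton of height $2\Im\lambda$, and a norming constant fixes the position and phase of that soliton. Reflectionless data with $N$ eigenvalues give an $N$-soliton solution.

For large $N$ such a solution is expected to behave like a gas, governed on large scales by the kinetic equations that originate in \cite{Z}. The densest gases are called \emph{condensates} \cite{ET}. An $N$-soliton solution has mass $4\sum_j\Im\lambda_j$. A gas of bounded amplitude must therefore spread over a length of order at least $N$, and this is the scale on which it should be examined.

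In this paper we reach that scale for the condensate introduced in \cite{GMM}. Section \ref{s:setup} reviews earlier work, fixes the scattering data and states the results. Sections \ref{s:dress}--\ref{s:local} contain the Riemann--Hilbert analysis, and Section \ref{s:sol} deduces the results from it. Section \ref{s:kin} relates the modulation to the kinetic theory. Two technical proofs are placed in the appendix.

\section{$N$-soliton solutions, soliton gases, and condensates}\label{s:setup}

\subsection{Inverse scattering for reflectionless data}

Let $\theta(z)=xz+tz^2$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
\[
\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad L(c)=I+c\,\sigma_-,\qquad F^*(z)=\overline{F(\bar z)}\quad\text{(entrywise)}.
\]

\begin{RHP}\label{rhp}
Given distinct $\lambda_1,\dots,\lambda_N\in\C_+$ and nonzero $c_1,\dots,c_N$, find a rational $2\times2$ matrix $M(z)$ such that
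\begin{itemize}
\item $M(\infty)=I$ and $M=\sigma_2M^*\sigma_2$;
\item the only poles of $M$ in $\C_+$ are simple poles at the $\lambda_j$, and
$\res_{\lambda_j}M=\lim_{z\to\lambda_j}c_je^{2i\theta(\lambda_j)}M(z)\sigma_-$.
\end{itemize}
\end{RHP}

This problem has a unique solution, and $\psi_N(x,t)=2i\lim_{z\to\infty}zM_{12}(z)$ is the $N$-soliton solution of \eqref{NLS}; see \cite{KMM,GMM}.

\subsection{$N$-soliton solutions and soliton gases}

Most rigorous work on soliton gases takes two successive limits. With norming constants of size $1/N$, one first lets $N\to\infty$ for bounded $(x,t)$, and then studies the limit for large $x$ or $t$. This was done for KdV in \cite{GGJM}, and for focusing NLS in \cite{BGO} and by Yan, Geng and Wei \cite{YGW}. The last paper allows slanted segments, provided that the spectral bands of the limiting wave avoid the real axis. A scattering theory and a soliton gas for bands that cross the axis are constructed in \cite{GJZZ}. Iterated limits do not say how far out the gas approximates a given $N$-soliton solution.

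The work closest to ours is that of Gkogkou, Mazzuca and McLaughlin \cite{GMM}. They take eigenvalues on a horizontal segment and norming constants of order one, and obtain an elliptic wave on compact sets with error $O(1/\log N)$. For the Toda lattice, Mazzuca and Piorkowski \cite{MP} recently treated random data and found the whole phase diagram on the scale $\log N$, with the same error. Both papers replace a sum over the eigenvalues by an integral. We shall see that the resulting wave is wrong at distances of order $N^{2/3}$.

The scale $N$ does occur in the theory of semiclassical soliton ensembles \cite{KMM}, whose data are of a different kind: they are the WKB data of a bell-shaped initial profile. From \cite{KMM,BKMM} we borrow the exact interpolation of residues, and the overall scheme is the steepest descent method of \cite{DZ}.

\subsection{$N$-soliton solutions: condensate scaling}

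\begin{assumption}\label{ass}
Let $\eta\subset\C_+$ be a simple arc from $A_1$ to $A_2$, and let $\cU\subset\C$ be a simply connected domain containing $\eta$.
\begin{enumerate}
\item The functions $\rho$ and $h$ are analytic and have no zeros in $\cU$.
\item The function $\Phi(z)=\int_{A_1}^z\rho(s)\,ds$ maps $\eta$ bijectively onto $[0,1]$.
\item The eigenvalues $\lambda_j\in\eta$ satisfy $\Phi(\lambda_j)=\frac{2j-1}{2N}$, and $c_j=h(\lambda_j)$.
\end{enumerate}
\end{assumption}

We speak of the \emph{horizontal case} when $\eta$ is the segment from $A_1=-\bar A$ to $A_2=A=a+ib$, with $a,b>0$. This is the setting of \cite{GMM}. There $\cU$ is a neighborhood of the closed region between $\eta$ and the arc of the circle $|z|=|A|$ above it, and the absence of zeros is used through $\log(h\rho)$.

Throughout the paper
\begin{equation}\label{vars}
\bv=(\log N,x,t),\qquad n=|\bv|,\qquad p=\tfrac1N(\log N,x,t,1),\qquad w=2\pi Nh\rho\,e^{2i\theta}.
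\end{equation}
Thus $\log w=Nf_p$, where $f_p(z)=p_0+2i(p_1z+p_2z^2)+p_3\log(2\pi h(z)\rho(z))$.

\subsection{Elliptic waves and admissible directions}

For a pair $\alpha=(\alpha_1,\alpha_2)$ near $(A_1,A_2)$ let
\[
R_\alpha(z)^2=\prod_{k=1,2}(z-\alpha_k)(z-\bar\alpha_k),\qquad R_\alpha\sim z^2\quad(z\to\infty),
\]
with cuts on an arc in $\C_+$ from $\alpha_1$ to $\alpha_2$ and on its mirror image. The part $\mathcal A_\alpha$ of the Riemann surface of $R_\alpha$ that lies over $\C_+$ is an annulus. Define $\kappa,T>0$ and $d\in\R$, all depending on $\alpha$, by
\[
u_\alpha(z)=\kappa\int_\infty^z\frac{ds}{R_\alpha},\qquad 2u_\alpha(\alpha_1)=d+\frac{i\pi}2,\qquad T=\kappa\int_\R\frac{ds}{R_\alpha}.
\]
The path to $\alpha_1$ is chosen once and varies continuously with $\alpha$. We write the elliptic wave with branch points $\alpha$ and real phases $X,\Delta$ as a Fourier series:
\begin{equation}\label{wave}
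\cW(X,\Delta;\alpha)=2\kappa\,e^{-i\Delta}\sum_{m\in\Z}\frac{(-1)^me^{-imX}}{\cosh(d+mT)} .
\end{equation}
It is uniformly Lipschitz in all its arguments. Except in \eqref{wave} and in Section \ref{s:global}, the symbols $R,u,\mathcal A,\kappa,T,d$ refer to $\alpha=(A_1,A_2)$. We set $e_k=(R^2)'(A_k)$.

Let $f$ be analytic in $\cU$. Let $q$ be analytic outside two small disks about $A_1$ and $A_2$, with $q(\infty)=0$. Denote by $\oint$ a counterclockwise integral in $\cU\cap\C_+$ around the cut and the disks. Since $\oint ds/R=T/\kappa$ and $\Im\oint s\,ds/R=\pi$, exactly one $\Theta\in\C$ satisfies
\begin{equation}\label{Theta}
\Re\oint\Big(\frac{f(s)-\Theta}{R(s)}-q(s)\Big)s^j\,ds=0,\qquad j=0,1 .
\end{equation}
The \emph{phases} of the pair $(f,q)$ are the real-linear functionals
\begin{equation}\label{phases}
X[f,q]=\frac{2T}\pi\Re\Theta,\qquad \Delta[f,q]=\Im\Theta+\frac dT\,X[f,q].
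\end{equation}

For any vector $\bv=(\ell,x,t)\in\R^3$ put $V_\bv=\ell+2i\theta$. Let $U_\bv$ be the harmonic function on $\mathcal A$ that is odd under the exchange of sheets, and for which $U_\bv-\Re V_\bv\to0$ at the boundary $\R\cup\{\infty\}$ of the first sheet. It is unique by the maximum principle. In Section \ref{s:lin} we construct it and show that
\begin{equation}\label{P}
U_\bv=\Re\varphi_k,\qquad \varphi_k(z)=i\int_{A_k}^z\frac{P_\bv(s)}{R(s)}\,ds\qquad(k=1,2),
\end{equation}
where $P_\bv$ is a real polynomial with $P_\bv=2\theta'R+O(1)$ at infinity.

\begin{definition}\label{adm}
A vector $\bv$ with $\ell\ge0$ is \emph{admissible} if $P_\bv(A_1)P_\bv(A_2)\ne0$ and there are a Jordan domain $\Omega\subset\C_+$ with closure in $\cU$, and a crosscut $\Sigma$ of $\Omega$ from $A_1$ to $A_2$, with the following properties.
\begin{enumerate}
\item $\partial\Omega$ and $\Sigma$ consist of finitely many closed analytic arcs. Near $A_k$ we have $\Omega=\{|\arg(-\varphi_k^2)|<\pi/3\}$ and $\Sigma=\{\varphi_k^2\le0\}$.
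\item With the cut placed on $\Sigma$, the function $U_\bv/\Im z$ has a positive lower bound on $\partial\Omega\cap\C_+$ outside every neighborhood of $\{A_1,A_2\}$.
\end{enumerate}
\end{definition}

The boundary of the lens $\Omega$ may run along the real axis. This is what allows us to treat bands that reach the axis.

\begin{proposition}\label{p:adm}
Let $\bv=(\ell,x,0)\ne0$ with $\ell\ge0\ge x$. Let $Z_\bv$ be the closure of $\{z\in\C_+:U_\bv(z)=0\}$, together with the segment spanned by the real points of that closure, if there are any. Then $Z_\bv$ is a simple arc from $A_1$ to $A_2$, and $\bv$ is admissible if $Z_\bv\subset\cU$. In the horizontal case $Z_\bv\subset\{|z|\le|A|\}$, and $Z_{(1,0,0)}$ is the arc of the circle $|z|=|A|$ above $\eta$.
\end{proposition}

The proof is in Appendix \ref{a:adm}.

\subsection{Statement of the results}

The discreteness of the spectrum enters through branch points $\alpha(p)$ and a function $q_p(z)$. They are constructed in Proposition \ref{p:g} from $\rho$ and $h$ alone, and are real-analytic in $p$ near $0\in\R^4$. With the notation \eqref{vars} and $P_k=P_\bv(A_k)$, their leading terms are
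\begin{align}
\alpha_k(p)&=A_k+\frac{P_k^2}{16N^2\rho(A_k)^2e_k}+O\Big(\frac n{N^2}+\frac{n^4}{N^4}\Big),\label{alpha}\\
Nq_p(z)&=-\frac i{48N^2}\sum_{k=1,2}\frac{P_k^3}{\rho(A_k)^2e_k^2\,(z-A_k)}+O\Big(\frac{n^2}{N^2}+\frac{n^5}{N^4}\Big),\label{q}
\end{align}
the latter for $z$ away from $A_1,A_2$. We also put
\begin{equation}\label{qt}
\tilde q(z)=\sum_{k=1,2}\frac1{4iP_k\,(z-A_k)} .
\end{equation}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, let $\mathfrak K$ be a compact set of admissible unit vectors. There are $\delta,C,N_0>0$ such that, whenever $N\ge N_0$, $n\le\delta N$ and $\operatorname{dist}(\bv/n,\mathfrak K)\le\delta$,
\begin{equation}\label{mainest}
\big|\psi_N(x,t)-\cW\big(X,\Delta;\alpha(p)\big)\big|\le C\Big(\frac1{n^2}+\frac1N\Big),
\end{equation}
where $X,\Delta$ are the phases of the pair $(\log w,\;Nq_p+\tilde q)$.

In particular, suppose that $\cU$ contains all the arcs $Z_\bv$ of Proposition \ref{p:adm}. Then, for some $\delta>0$ and all large $N$, \eqref{mainest} holds throughout the region
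\begin{equation}\label{wedge}
-\delta N\le x\le\delta\log N,\qquad |t|\le\delta(\log N+|x|).
\end{equation}
\end{theorem}

In the horizontal case let $\vartheta=\arg A$. Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $\sin\vartheta$ and $\cos\vartheta$, and let $\sd$ be the Jacobi function with modulus $\sin\vartheta$. Define
\begin{gather*}
\Xi=\frac{2K'}\pi\log N-2|A|x+\frac{|A|}\pi\Re\oint\frac{\log(2\pi h\rho)}R\,ds,\\
\omega=2(b^2-a^2)t+\frac1\pi\Re\oint\frac{s\log(2\pi h\rho)}R\,ds,\qquad
\psi^0_N=-\frac{2iab}{|A|}\,e^{i\omega}\sd(\Xi).
\end{gather*}

\begin{corollary}\label{cor}
Consider the horizontal case, with any $a,b>0$.
\begin{enumerate}
\item[(a)] Let $\cU$ be as in \cite{GMM}. Then \eqref{mainest} holds for $|x|+|t|\le\delta\log N$, and uniformly on compact sets
\[
\psi_N(x,t)=-\frac{2iab}{|A|}\,e^{i\omega}\sd\Big(\Xi-\frac K{2\log N}\Big)+O\Big(\frac1{\log^2N}\Big).
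\]
\item[(b)] Let $\cU$ contain the half-disk $\{|z|\le|A|,\ \Im z\ge0\}$. Then \eqref{mainest} holds in the region \eqref{wedge}, and there
\[
\psi_N=\psi_N^0+O\big(n^{-1}+n^3N^{-2}\big).
\]
\item[(c)] In the situation of (b), for every $\varepsilon>0$ the supremum of $|\psi_N-\psi^0_N|$ over the part $|x|\le\varepsilon N^{2/3}$ of \eqref{wedge} has a positive lower limit as $N\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) refines the main theorem of \cite{GMM}, and shows that the rate $1/\log N$ is exact for the unshifted wave. In the arXiv version of \cite{GMM} the wave has the same prefactor and argument as $\psi^0_N$. It is printed there with modulus $\cos\vartheta$, the opposite frequency and another constant phase. Our derivation is independent of that formula. As a check, when $a\to0$ the wave $\psi_N^0$ becomes a train of pulses of height $2b$ and frequency $2b^2$, which are the values for a soliton with eigenvalue $ib$.
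\end{remark}

\begin{remark}
In the horizontal case both ends of the $x$-range in \eqref{wedge} have the best possible order. The mean of $|\cW|^2$ over $X$ is bounded below, so at $t=0$ the region holds a positive fraction of the total mass $4bN$. On the right, the Neumann series for RHP \ref{rhp} gives $\psi_N(x,0)=O(Ne^{-2bx})$ as soon as this quantity is small. We do not find the best $\delta$, and we do not describe the solution in non-admissible directions.
\end{remark}

\section{Dressing transformations}\label{s:dress}

Put $\Phi_1=\Phi$ and $\Phi_2=1-\Phi$. Both are univalent in a neighborhood of $\eta$, and inside that neighborhood we set $D_k(r)=\{|\Phi_k|<r\}$. Fix a small $r_0>0$.

\subsection{The linear $g$ function}\label{s:lin}

Place the cut of $R$ on any arc $\Sigma\subset\cU\cap\C_+$ from $A_1$ to $A_2$. For $(f,q)$ as in \eqref{Theta} define
\[
\mathcal I(z)=\frac1{2\pi i}\oint\frac{f(s)-\Theta}{R(s)}\frac{ds}{z-s}-q(z),\qquad
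g[f,q]=\frac R2(\mathcal I-\mathcal I^*)-\frac{iX}T\,u,
\]
where this loop surrounds $\Sigma$ and leaves $z$ outside. Like $u$, the function $g$ is multivalued off the cuts. All multivalued functions are continued from $\infty$ along a common path.

\begin{lemma}\label{l:lin}
The function $g=g[f,q]$ has the following properties.
\begin{enumerate}
\item Near $\infty$ we have $g=O(1/z)$ and $g^*=-g$. A counterclockwise circuit around $\Sigma$ adds $-iX$ to $g$. The function $\Re g$ is single-valued and vanishes on $\R$.
\item In $D_k(r_0)$, wherever $q$ is defined,
\begin{equation}\label{gloc}
f-2g=i\Delta_k+R\,\big(q+y_k[f,q]\big).
\end{equation}
Here $\Delta_k$ is a real constant depending on the branch, and $\Delta_1=\Delta$ on the branch that defines $d$. The function $y_k[f,q]$ is bounded and analytic in all of $D_k(r_0)$. It does not depend on $\Sigma$, and it is continuous and real-linear in $(f,q)$.
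\item On $\Sigma$ we have $g_++g_-=f-i\Delta$, when both boundary values are continued from that branch near $A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Theta}, the coefficients of $z^{-1}$ and $z^{-2}$ in $\mathcal I$ are real. Hence $\mathcal I-\mathcal I^*=O(z^{-3})$. A circuit adds $T$ to $u$, and $u$ is real on $\R$. This proves the first item.

By Cauchy's formula, \eqref{gloc} holds with $i\Delta_k=\Theta+2iXu(A_k)/T$ and
\[
y_k(z)=\frac1{2\pi i}\oint\frac{f(s)-\Theta}{R(s)}\frac{ds}{s-z}+\mathcal I^*(z)+\frac{2iX}T\,\frac{u(z)-u(A_k)}{R(z)},
\]
where the loop now encloses $z$. The last quotient is analytic at $A_k$. Since $\Im u(A_k)=\pi/4$, \eqref{phases} shows that $\Delta_k$ is real and that $\Delta_1=\Delta$. Any two cuts can be enclosed in one loop, so $y_k$ does not depend on $\Sigma$. The same identity holds in a neighborhood of $\Sigma$, and $u_++u_-=2u(A_1)$ gives the third item.
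\end{proof}

By the lemma, $U_\bv=\Re(V_\bv-2g[V_\bv,0])$. The function $R\,(V_\bv-2g[V_\bv,0])'$ has no jumps, is bounded at the branch points, and is imaginary on $\R$. At infinity it equals $2i\theta'R+O(1)$. It is therefore a polynomial $iP_\bv$, which proves \eqref{P}. Note that
\begin{equation}\label{yk}
y_k[V_\bv,0]=\varphi_k/R,\qquad y_k[V_\bv,0](A_k)=2iP_k/e_k .
\end{equation}

\subsection{The nonlinear $g$ function}

Let $\xi_k=\sqrt{-\Phi_k}$, defined as $R$ times a fixed zero-free analytic function on $\overline{D_k(r_0)}$. Put
\[
H(\epsilon)=\int_0^\epsilon\sqrt{4+s^2}\,ds,\qquad
\cH_k(\beta)=2\xi_k^2\,H(\beta/\xi_k)=4\beta\xi_k+\frac{\beta^3}{6\xi_k}+\cdots .
\]
The function $N\cH_k$ will be the exponent of the local model in Section \ref{s:local}. We now choose $q$ so that the $g$ function matches this exponent exactly.

\begin{proposition}\label{p:g}
For $p$ near $0\in\R^4$ there are $\beta_k(\cdot\,;p)\in H^\infty(D_k(r_0))$ and $q_p$, real-analytic and odd in $p$, with the following properties. Fix $r<r_0$ and let $|p|$ be small. Then $q_p$ is analytic and $O(|p|^3)$ outside $D_1(r/2)\cup D_2(r/2)$, and
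\begin{align}
f_p-2g[f_p,q_p]&=i\Delta_k+\cH_k(\beta_k)&&\text{in }D_k(r_0)\setminus D_k(r/2),\label{match}\\
4\beta_k\xi_k/R&=y_k[f_p,0]+O(|p|^3)&&\text{in }D_k(r_0).\label{beta}
\end{align}
The function $\beta_k^2-4\Phi_k$ has exactly one zero $\alpha_k(p)$ in $D_k(r_0)$. The expansions \eqref{alpha} and \eqref{q} hold.
\end{proposition}

\begin{proof}
Let $\mathcal B=H^\infty(D_1(r_0))\times H^\infty(D_2(r_0))$, regarded as a real Banach space. Since $H$ is odd, $\cH_k(\beta_k)/R$ is single-valued and analytic where $\|\beta\|^2<|\Phi_k|<r_0$. For small $\beta\in\mathcal B$ set
\[
q(\beta)(z)=\sum_{k=1,2}\frac1{2\pi i}\oint_{\partial D_k(r_0/2)}\frac{\cH_k(\beta_k)}{R}\,\frac{ds}{z-s},
\]
with $z$ outside both circles. The circles can be shrunk as $\beta\to0$. The linear term $4\beta_k\xi_k/R$ is analytic inside them, so $q(\beta)=O(\|\beta\|^3)$. Moreover $\cH_k(\beta_k)/R-q(\beta)$ extends to an element of $H^\infty(D_k(r_0))$.

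By \eqref{gloc}, equation \eqref{match} with $q_p=q(\beta)$ reads
\[
\cH_k(\beta_k)/R-q(\beta)-y_k[f_p,q(\beta)]=0,\qquad k=1,2.
\]
The left side is an odd real-analytic map from a neighborhood of $0$ in $\mathcal B\times\R^4$ to $\mathcal B$. It equals $4\beta_k\xi_k/R-y_k[f_p,0]+O(\|\beta\|^3)$, and multiplication by $\xi_k/R$ is invertible. The analytic implicit function theorem gives a unique small solution $\beta(p)$, which is odd and satisfies \eqref{beta}. Rouch\'e's theorem gives the simple zero $\alpha_k(p)$.

For $p$ as in \eqref{vars}, relations \eqref{yk} and \eqref{beta} yield
\begin{equation}\label{mu}
4N\beta_k\xi_k=\varphi_k+R\cdot O(1+n^3/N^2).
\end{equation}
We have $\Phi_k'(A_k)^2=\rho(A_k)^2$ and $\alpha_k-A_k=\beta_k(A_k)^2/(4\Phi_k'(A_k))+O(|p|^4)$, and \eqref{alpha} follows. Up to the error in \eqref{q}, the nonlinear part of $N\cH_k/R$ is $\varphi_k^3/(384N^2\Phi_k^2R)$. This has a simple pole at $A_k$ with residue $(2iP_k/e_k)^3e_k/(384N^2\rho(A_k)^2)$, which gives \eqref{q}.
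\end{proof}

\subsection{Removing the poles}

From here to the end of Section \ref{s:local} we fix an admissible unit vector $\bv_0=(\ell_0,x_0,t_0)$, with its $\Omega$ and $\Sigma$. Write $\varphi_k^0$ for the function \eqref{P} of $\bv_0$. Choose $r<r_0$ so small that on the closure of $D_k:=D_k(r)$ the function $\varphi_k^0/R$ has no zeros and the local description in Definition \ref{adm} applies, and so that $\Sigma$ crosses $\partial D_k$ once. Put $D=D_1\cup D_2$. We assume that
\begin{equation}\label{regime}
|\bv/n-\bv_0|\le\delta,\qquad n\le\delta N,\qquad N\ge N_0,
\end{equation}
where $\delta$ is small and $N_0$ is large, both chosen after $r$. The constants $c,C>0$, and those in the $O$-terms, do not depend on $N,x,t,\delta$. Note that $n\ge\log N$ is large.

Let $\Pi=\{0<\Re\Phi<1,\ |\Im\Phi|<r/2\}$, a thin strip around $\eta$. Let $\ind(z)$ be the winding number of the closed curve $\Sigma-\eta$. It is supported in a compact subset of $\cU\cap\C_+$, because $\cU$ and $\C_+$ are simply connected. Define
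\[
\nu=\ind+\tfrac12\big(\sgn\Im\Phi+i\tan(\pi N\Phi)\big)\mathbf 1_\Pi .
\]
Outside $D$ the jumps of the two terms across $\eta$ cancel. Across $\Sigma$ we have $\nu_+-\nu_-=1$, and across $\partial\Pi\setminus D$ the jump of $\nu$ is $O(e^{-\pi rN})$. The residue of $i\nu w$ at $\lambda_j$ is $c_je^{2i\theta(\lambda_j)}$. Hence $M\,L(-i\nu w)$ has no poles in $\C_+\setminus D$, and its jump matrix on $\Sigma$ is $L(-iw)$.

\section{Opening lenses}\label{s:lens}

The jump on $\Sigma$ factors as
\[
L(-iw)=L(i/w)^\top J_\Sigma\,L(i/w)^\top,\qquad J_\Sigma=\begin{pmatrix}0&-i/w\\-iw&0\end{pmatrix}.
\]
Let $\varsigma=1$ on the part of $\Omega$ to the left of $\Sigma$, $\varsigma=-1$ on the part to the right, and $\varsigma=0$ elsewhere. Put
\begin{equation}\label{T}
\cT=L(-i\nu w)\,L(-i\varsigma/w)^\top=w^{-\sigma_3/2}L(-i\nu)L(-i\varsigma)^\top w^{\sigma_3/2},
\end{equation}
with $\cT=I$ outside $\cU$. In $\C_+\setminus D$ the matrix $M\cT$ has the jump $J_\Sigma$ on $\Sigma$. Its only other jumps lie on $\partial\Omega$ and $\partial\Pi$. They are controlled by
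\[
G=g[\log w,\;Nq_p+\tilde q\,].
\]
From now on $X$, $\Delta$ and $\Delta_k$ belong to this pair.

\begin{proposition}\label{p:lens}
On $\partial\Omega\setminus D$ we have $|e^{2G}/w|\le C(N^{-1}+e^{-cn})$.
\end{proposition}

\begin{proof}
Near $\partial\Omega\setminus D$, the function $\Re(G-g[V_\bv,0])$ is harmonic and $O(1+\delta^2n)$, and it vanishes on $\R$. The function $U_\bv-\ell$ is linear in $\bv$ and also vanishes on $\R$. Therefore
\[
\Re(\log w-2G)=\log N+n(U_{\bv_0}-\ell_0)+O(\delta n\Im z)+O(1).
\]
If $\ell_0>0$, then $U_{\bv_0}\ge c$ on all of $\partial\Omega\setminus D$, and $|\log N-n\ell_0|\le\delta n$. The right side is then at least $cn/2$. If $\ell_0=0$, then $U_{\bv_0}\ge c\Im z$, and the right side is at least $\log N-C$.
\end{proof}

Thus the factor $N$ in $w$ makes the jump small on the real axis, and no parametrix is needed where a band meets $\R$.

\section{Global parametrix}\label{s:global}

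In this section $\alpha=\alpha(p)$, and $u,\kappa,T,d$ refer to this $\alpha$. Cut $R_\alpha$ along an arc $\Sigma_\alpha$ that agrees with $\Sigma$ outside $D_1(r/2)\cup D_2(r/2)$. With $\hat d=d+i\pi/2$ and $\sqrt{R_\alpha}\sim z$ at infinity, define
\[
\cS(u)=\sum_{m\in\Z}\frac{(-1)^me^{-imX}}{\sinh(u+mT)},\qquad
\Lambda=\frac\kappa{\sqrt{R_\alpha}}\begin{pmatrix}-\cS(u)&e^{-i\Delta}\cS(\hat d-u)\\-e^{i\Delta}\cS(u-\hat d)&\cS(-u)\end{pmatrix},\qquad
Y=\Lambda e^{G\sigma_3}.
\]
This is the Szeg\H{o} kernel construction of \cite{Kor}, written out in genus one.

\begin{proposition}\label{p:Y}
The matrix $\Lambda$ has determinant $1$ and at most fourth-root singularities at the branch points. It is uniformly bounded outside $D$ and its mirror image. In that region $Y$ is single-valued and analytic off the cuts, and it satisfies $Y=\sigma_2Y^*\sigma_2$ and $Y_+=Y_-J_\Sigma$ on $\Sigma$. Finally,
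\begin{equation}\label{Yinf}
Y(\infty)=I,\qquad 2i\lim_{z\to\infty}zY_{12}=\cW(X,\Delta;\alpha).
\end{equation}
\end{proposition}

\begin{proof}
The function $\cS$ has simple poles on the lattice $T\Z+i\pi\Z$, with residue $1$ at $0$. Away from the lattice it is bounded uniformly in $X\in\R$. It satisfies
\[
\cS(u+T)=-e^{iX}\cS(u),\qquad \cS(u+i\pi)=-\cS(u),\qquad \cS^*(u)=-\cS(-u).
\]
The Abel map $u$ identifies the Riemann surface with $\C/(T\Z+i\pi\Z)$, and sends the two points at infinity to $0$ and $\hat d$. So $\Lambda$ has no finite poles, and the bounds on $\Lambda$ follow. Since $u\sim-\kappa/z$ and $\sinh(\hat d+mT)=i\cosh(d+mT)$, we obtain \eqref{Yinf}. The last two identities for $\cS$, together with $G^*=-G$, give the symmetry.

A circuit around $\Sigma_\alpha$ adds $T$ to $u$ and reverses the sign of $\sqrt{R_\alpha}$. It thus turns $\Lambda$ into $\Lambda e^{iX\sigma_3}$. It also adds $-iX$ to $G$, so $Y$ is single-valued.

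Near $\alpha_1$ we have $u_++u_-=\hat d$ and $(R_\alpha^{-1/2})_+=i(R_\alpha^{-1/2})_-$. Hence $\Lambda e^{-i\Delta\sigma_3/2}$ has the jump $-i\sigma_1$. Combined with $G_++G_-=\log w-i\Delta$, this gives the jump of $Y$. Lastly, $\det\Lambda$ has no jumps, its singularities are removable, and it tends to $1$.
\end{proof}

\section{Local parametrices}\label{s:local}

Near $A_k$ the natural local length is $n^{-2}$. The Bessel parametrix of \cite{KMVV}, used in \cite{GMM}, requires this length to be much larger than the spacing $1/N$ of the eigenvalues. We use instead a model that keeps all the poles, and which therefore serves for every $n\le\delta N$. It is a complex analogue of the discrete Laguerre edge of \cite{BO}. As in \cite{CK}, we let the parameter of the model depend analytically on $z$.

\subsection{The confluent hypergeometric model}

With Kummer's function ${}_1F_1$ and Tricomi's function $\mathrm U$, put
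\[
\bF(\zeta,s)=\binom1{s\partial_s}e^{-s/2}{}_1F_1(\tfrac12-\zeta;1;s),\qquad
\bK(\zeta,s)=\binom1{s\partial_s}e^{-s/2}\,\Gamma(\tfrac12-\zeta)\,\mathrm U(\tfrac12-\zeta,1,s).
\]
Write $\digamma=\Gamma'/\Gamma$. The logarithmic series for $\mathrm U$ \cite[13.2.9]{DLMF} shows that
\begin{equation}\label{KG}
\bK=\bG-\big(\log s+\digamma(\tfrac12-\zeta)\big)\bF,
\end{equation}
where $\bF$ and $\bG$ are entire in $(\zeta,s)$. At $s=0$ their first components equal $1$ and $2\digamma(1)$.

The first components of $\bF$ and of $\bG-\bF\log s$ solve $(s\partial_s)^2y=(s^2/4-\zeta s)y$, and are determined by their behavior at $s=0$. This equation is invariant under $(\zeta,s)\mapsto(-\zeta,-s)$, and hence so are $\bF$ and $\bG$. The Wronskian at $s=0$ gives $\det(\bK,\bF)=1$. By \eqref{KG}, the matrix
\[
\Psi=(\bK,\,-2\pi\bF)
\]
has poles only in its first column, at $\zeta=\frac12,\frac32,\dots$. At each of them the residue is $1/(2\pi)$ times the second column.

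Given $\zeta$ and $\log\mu$, set
\begin{equation}\label{dict}
s=-\mu^2/\zeta,\qquad \epsilon=-\mu/\zeta,\qquad \phi=2\mu H(\epsilon)/\epsilon,\qquad \hat\mu=\mu\sqrt{1+\epsilon^2/4},
\end{equation}
and define
\begin{equation}\label{Kc}
\bK^\circ(\mu)=\bG-\big(2\log\mu-\log(\mp\zeta)+\digamma(\tfrac12\mp\zeta)\big)\bF .
\end{equation}
The upper sign is used if $\Re\zeta\le0$ and the lower sign otherwise, and $\log(\mp\zeta)$ is the principal value. For fixed $\zeta$, the definition gives
\begin{equation}\label{rot}
\bK^\circ(\mu e^{\pm i\pi})=\bK^\circ(\mu)\mp2\pi i\,\bF .
\end{equation}

\begin{lemma}\label{l:K}
There is $\epsilon_0>0$ such that, uniformly for $|\mu|\ge1$, $|\arg\mu|\le\pi$ and $0<|\epsilon|\le\epsilon_0$,
\[
\bK^\circ(\mu)=\sqrt\pi\,e^{-\phi/2}\hat\mu^{-\sigma_3/2}\left[\binom1{-1}-\frac1{16\mu}\binom13+O\Big(\frac1{|\mu|^2}+\frac{|\epsilon|^2}{|\mu|}\Big)\right].
\]
\end{lemma}

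The proof is in Appendix \ref{a:K}.

\subsection{Local parametrix near $A_1$}

In $D_1$ we take $\zeta=N\Phi_1$ and $\mu=N\beta_1\xi_1$. Then \eqref{dict} becomes
\[
s=N\beta_1^2,\qquad \epsilon=\beta_1/\xi_1,\qquad \phi=N\cH_1(\beta_1),\qquad \hat\mu^2=\tfrac14N^2\beta_1^2(\beta_1^2-4\Phi_1).
\]
By \eqref{mu} and \eqref{regime}, $4\mu=n\varphi^0_1\,(1+O(\delta+1/n))$ on $\overline{D_1}$. So $\beta_1$ has no zeros there, $\log s$ is analytic, and $\hat\mu^2$ has a single simple zero, at $\alpha_1$.

On $\partial D_1$ we have $|\mu|\asymp n$ and $\epsilon=O(n/N)$. By Definition \ref{adm}, $\arg\varphi_1^0$ runs from $-\pi/2$ on the left side of $\Sigma$ to $\pi/2$ on its right side. We take the principal value of $\log\mu$ on $\partial D_1\setminus\Sigma$, and continue $\hat\mu^{1/2}$ into $D_1\setminus\Sigma_\alpha$.

The integer-valued function $(\log s+\log(-\zeta)-2\log\mu)/(2\pi i)$ on $\partial D_1$ jumps by $1$ across $\Sigma$ and by $-1$ across $\eta$, as does $\ind$. We fix the branch of $\log s$ so that the two functions coincide. Define
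\[
B=\begin{pmatrix}1&-1\\-1&-1\end{pmatrix},\qquad \Lambda_1=\Lambda e^{-i\Delta_1\sigma_3/2},\qquad
Q=\pi^{-1/2}\Lambda_1B^{-1}\hat\mu^{\sigma_3/2},\qquad M^{(1)}=Q\,\Psi\,w^{\sigma_3/2}.
\]

\begin{proposition}\label{p:loc}
The matrix $M(M^{(1)})^{-1}$ is analytic in $D_1$. On $\partial D_1$,
\begin{equation}\label{Jloc}
M^{(1)}\cT\,Y^{-1}=I+J_1+O(n^{-2}+N^{-1}),
\end{equation}
where $J_1$ is analytic on $\overline{D_1}$ and $J_1=O(1/n)$.
\end{proposition}

\begin{proof}
On $\Sigma_\alpha$ we have $\hat\mu_+=e^{-i\pi}\hat\mu_-$, and $i\sigma_3B=B(-i\sigma_1)$. So $\hat\mu^{-\sigma_3/2}B$ has the same jump $-i\sigma_1$ as $\Lambda_1$. Both have at most fourth-root singularities, so $Q$ is analytic in $D_1$, with constant nonzero determinant.

In the variable $\zeta$, the residue of the first column of $Mw^{-\sigma_3/2}$ at $\lambda_j$ is $N\rho\,c_je^{2i\theta}/w=1/(2\pi)$ times the second column. These are the residue conditions of $\Psi$. Hence the poles cancel in $M(M^{(1)})^{-1}$.

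We now work on $\partial D_1$, and compute the two columns of $\Psi L(-i\nu)L(-i\varsigma)^\top$.

\emph{First column.} It equals $\bK+2\pi i\nu\bF$. Compare \eqref{KG} with \eqref{Kc}, using $\digamma(\frac12-\zeta)-\digamma(\frac12+\zeta)=-\pi\tan\pi\zeta$ and our choice of $\log s$. This gives
\[
\bK^\circ(\mu)-\bK=2\pi i\,\bF\cdot\begin{cases}\ind,&\Re\zeta\le0,\\ \ind+\frac12(\sgn\Im\zeta+i\tan\pi\zeta),&\Re\zeta>0.\end{cases}
\]
The last factor equals $\nu$, except where $\Re\zeta>0$ and $|\Im\zeta|\ge rN/2$. There it equals $\nu+O(e^{-\pi rN})$. By \eqref{rot} and Lemma \ref{l:K}, $\bF=O(e^{Cn})$. Since $n\le\delta N$, the first column is $\bK^\circ(\mu)+O(e^{-cN})$.

\emph{Second column.} Up to $O(e^{-cN})$ it is $-2\pi\bF-i\varsigma\bK^\circ(\mu)$. If $\varsigma=\pm1$, this equals $\mp i\bK^\circ(\mu e^{\pm i\pi})$ by \eqref{rot}, and $|\arg\mu\pm\pi|\le\pi$. If $\varsigma=0$, choose the sign so that $|\arg\mu\pm\pi|\le\pi$. We then obtain the same expression plus $\pm i\bK^\circ(\mu)$. In this case $|\arg\varphi_1^0|\le\pi/3$, so $\Re\phi\ge cn$ and the extra term is smaller by a factor $O(e^{-cn})$.

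Replacing $\mu$ by $\mu e^{\pm i\pi}$ replaces $(\phi,\hat\mu)$ by $(-\phi,\hat\mu e^{\pm i\pi})$. Since $|\epsilon|^2/|\mu|=O(1/N)$, Lemma \ref{l:K} now yields
\begin{equation}\label{Psias}
\Psi L(-i\nu)L(-i\varsigma)^\top=\sqrt\pi\,\hat\mu^{-\sigma_3/2}\left[B+\frac1{16\mu}\begin{pmatrix}-1&-1\\-3&3\end{pmatrix}+O(n^{-2}+N^{-1})\right]e^{-\phi\sigma_3/2}.
\end{equation}

\emph{Matching.} By \eqref{gloc} and \eqref{match},
\[
Yw^{-\sigma_3/2}=\Lambda_1e^{-(\phi+\tilde\phi)\sigma_3/2},\qquad \tilde\phi=R\,(\tilde q+y_1[0,\tilde q]).
\]
By \eqref{yk}, $\tilde q$ has the same principal part at $A_1$ as $1/(2\varphi_1R)$. Hence $\tilde\phi=1/(2\varphi_1)+R\tilde y$, with $\tilde y$ analytic and $O(1/n)$ on $\overline{D_1}$. From \eqref{mu} and \eqref{alpha} we get, on $\partial D_1$,
\[
\tilde\phi=\frac1{8\mu}+R_\alpha\tilde y+O(n^{-2}+N^{-1}),\qquad \frac1\mu=\frac1{\hat\mu}+O(N^{-1}).
\]
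Combine this with \eqref{T}, \eqref{Psias} and the identity
$\left(\begin{smallmatrix}-1&-1\\-3&3\end{smallmatrix}\right)+B\sigma_3=-4\sigma_-B$. The result is \eqref{Jloc}, with
\[
J_1=-\frac1{4\hat\mu}\Lambda_1B^{-1}\sigma_-B\Lambda_1^{-1}+\frac{\tilde y}2R_\alpha\Lambda_1\sigma_3\Lambda_1^{-1}.
\]
Both terms are $O(1/n)$ on $\partial D_1$. The first equals $-\frac14Q\sigma_-Q^{-1}$, which is analytic. The second has no jump and is bounded at $\alpha_1$, so it is analytic as well.
\end{proof}

\subsection{Local parametrix near $A_2$}

Reverse the orientations of $\eta$ and $\Sigma$, so that $\Phi_2$ takes the place of $\Phi_1$. This reverses the signs of $\nu$ and $\varsigma$, and so replaces $\cT$ by $\sigma_3\cT\sigma_3$. In the variable $\zeta=N\Phi_2$, the matrix $M\sigma_3w^{-\sigma_3/2}$ satisfies the residue conditions of $\Psi$. For the new orientation $Y\sigma_3$ has the jump $J_\Sigma$. By \eqref{gloc} and analytic continuation, $\Lambda\sigma_3e^{-i\Delta_2\sigma_3/2}$ then has the jump $-i\sigma_1$ in $D_2$.

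The construction above therefore applies to $M\sigma_3$ and $Y\sigma_3$, with the index $2$ in place of $1$. We multiply the resulting parametrix on the right by $\sigma_3$. This gives a matrix $M^{(2)}$ for which Proposition \ref{p:loc} holds in $D_2$, with a matrix $J_2$ in place of $J_1$.

\subsection{Error function}

Define $\cE=M(M^{(k)})^{-1}$ in $D_k$ and $\cE=M\cT Y^{-1}$ in $\C_+\setminus D$. Extend it to $\C_-$ by $\cE=\sigma_2\cE^*\sigma_2$. Then $\cE$ is bounded and piecewise analytic, has no jump on $\Sigma$, and equals $MY^{-1}=I+\cE_1/z+\cdots$ near infinity. Its jump contour $\mathcal C$ consists of $\partial D$, $\partial\Omega\setminus D$, $\partial\Pi\setminus D$ and their mirror images. It does not depend on $N,x,t$.

\begin{proposition}\label{p:E}
Under \eqref{regime}, $\cE_1=O(n^{-2}+N^{-1})$.
\end{proposition}

\begin{proof}
Let $J$ be the jump matrix of $\cE$. By symmetry it suffices to estimate it in the closed upper half-plane.
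\begin{itemize}
\item On $\partial D_k$, oriented clockwise, $J$ is given by \eqref{Jloc}.
\item On $\partial\Omega\setminus D$, $J=\Lambda L(\pm ie^{2G}/w)^\top\Lambda^{-1}=I+O(N^{-1}+e^{-cn})$ by Proposition \ref{p:lens}.
\item On $\partial\Pi\setminus D$, $J$ is conjugate to $L(O(e^{-\pi rN}))$ by a unimodular matrix of size $O(e^{Cn})$. Hence $J=I+O(e^{-cN})$.
\end{itemize}
Where two arcs overlap, as $\partial\Omega$ and its mirror image may do on $\R$, the jumps multiply and the estimates persist. Thus $\|J-I\|_\infty=O(1/n)$.

The matrix $\cE-I$ is the Cauchy transform of $\cE_-(J-I)$, and the Cauchy operator is bounded on $L^2(\mathcal C)$. Therefore $\|\cE_--I\|_{L^2}=O(1/n)$, and
\[
\cE_1=-\frac1{2\pi i}\int_{\mathcal C}\cE_-(J-I)\,dz=-\frac1{2\pi i}\int_{\mathcal C}(J-I)\,dz+O(n^{-2}).
\]
The analytic terms $J_k$ and their reflections integrate to zero over the circles. What remains is $O(n^{-2}+N^{-1})$.
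\end{proof}

\section{Solution to the NLS equation}\label{s:sol}

\begin{proof}[Proof of Theorem \ref{main}]
Near infinity $M=\cE Y$. So \eqref{Yinf} and Proposition \ref{p:E} give \eqref{mainest} under \eqref{regime}, with $\delta=\delta(\bv_0)$. Finitely many of the balls with centers $\bv_0\in\mathfrak K$ and radii $\delta(\bv_0)/2$ cover $\mathfrak K$, and the first assertion follows.

For the second, take $\mathfrak K=\{(\ell,x,0):\ell\ge0\ge x,\ \ell^2+x^2=1\}$, which is admissible by Proposition \ref{p:adm}. In the region \eqref{wedge} we have $\operatorname{dist}(\bv/n,\mathfrak K)=O(\delta)$, and $n=O(\delta N)$ for large $N$. It remains to decrease $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The regions of validity of \eqref{mainest} follow from Theorem \ref{main} and Proposition \ref{p:adm}, with $\mathfrak K=\{(1,0,0)\}$ in case (a).

Here $R^2=z^4-2(a^2-b^2)z^2+|A|^4$. Join $\infty$ to $A_1$ along $(-\infty,-|A|]$ and then along the circle $|z|=|A|$. The two pieces contribute $K'/(2|A|)$ and $iK/(2|A|)$ to $\int ds/R$, and $\int_\R ds/R=2K'/|A|$. Hence
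\[
\kappa=\frac{\pi|A|}{2K},\qquad T=\frac{\pi K'}K,\qquad d=\frac T2,\qquad \Delta=\Im\Theta+\frac X2 .
\]
Pair the terms $m$ and $-1-m$ in \eqref{wave}, and use the Fourier series of $\sd$ \cite[\S22.11]{DLMF}:
\begin{equation}\label{sd}
\cW\big(X,\Delta;(A_1,A_2)\big)=-4i\kappa e^{-i\Im\Theta}\sum_{m\ge0}\frac{(-1)^m\sin((m+\frac12)X)}{\cosh((m+\frac12)T)}
=-\frac{2iab}{|A|}e^{-i\Im\Theta}\sd\Big(\frac{KX}\pi\Big).
\end{equation}
Pushing the loop to the real axis gives $\oint s\,ds/R=i\pi$, $\oint s^2ds/R\in\R$ and $\oint s^3ds/R=i\pi(a^2-b^2)$. For the pair $(\log w,0)$, conditions \eqref{Theta} then give $KX/\pi=\Xi$ and $\Im\Theta=-\omega$. So for this pair \eqref{sd} equals $\psi_N^0$. For the pair $(0,\sum_k\varrho_k/(z-A_k))$ they give
\begin{equation}\label{poles}
X=4\kappa\Im\sum_k\varrho_k,\qquad \Im\Theta=-2\Im\sum_k\varrho_kA_k .
\end{equation}
Finally, $U_{(1,0,0)}=1-\frac4\pi\Im u$ and $U_{(0,0,1)}=\Re(2iR)$, so that
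\begin{equation}\label{Psym}
P_{(\ell,x,t)}(z)=\frac{4\kappa}\pi\,\ell+2x(z^2+\chi)+t\,(R^2)'(z).
\end{equation}
The constant $\chi$ is real, and $a^2-b^2+\chi<0$ by Appendix \ref{a:adm}.

(a) On compact sets $P_k=\frac{4\kappa}\pi\log N+O(1)$, and the corrections \eqref{alpha} and \eqref{q} are $O(1/N)$. By \eqref{poles}, the term $\tilde q$ adds $-\pi/(2\log N)+O(\log^{-2}N)$ to $X$ and $O(\log^{-2}N)$ to $\Im\Theta$. Now use \eqref{sd}.

(b) We have $\tilde q=O(1/n)$, $Nq_p=O(n^3/N^2)$ and $\alpha_k-A_k=O(n^2/N^2)$. The claim follows because $\cW$ is Lipschitz.

(c) By \eqref{q} and \eqref{poles}, for $n=O(N^{2/3})$,
\[
X=\frac{\pi\Xi}K+\frac{\mathcal P(x,t)}{N^2}+o(1),\qquad
\mathcal P(x,t)=-\frac\kappa{12}\Re\sum_k\frac{\big(2x(A_k^2+\chi)+te_k\big)^3}{\rho(A_k)^2e_k^2}.
\]
The numbers $\rho(A_k)$ are positive. The coefficient of $xt^2$ in $\mathcal P$ is therefore
\[
-\frac\kappa2(a^2-b^2+\chi)\sum_k\rho(A_k)^{-2}>0 .
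\]
So we can choose $(x_1,t_1)$ with $-\varepsilon<x_1<0$, $|t_1|<\delta|x_1|$ and $\mathcal P(x_1,t_1)\notin2\pi\Z$. Let $t=t_1N^{2/3}$, and let $x-x_1N^{2/3}$ range over $[0,K/|A|]$. Then $\Xi$ covers a full period $2K$ of $|\sd|$, and
\[
|\psi_N|=\frac{2ab}{|A|}\Big|\sd\Big(\Xi+\frac K\pi\mathcal P(x_1,t_1)\Big)\Big|+o(1).
\]
At a point where $\sd(\Xi)=0$ we have $\psi_N^0=0$, while $|\psi_N|$ tends to a positive constant.
\end{proof}

\section{Connection to the kinetic theory}\label{s:kin}

Let $P^x_\alpha$ and $P^t_\alpha$ be the polynomials \eqref{P} for the vectors $(0,1,0)$ and $(0,0,1)$, computed with branch points $\alpha$. Up to a constant factor, $P^x_\alpha dz/R_\alpha$ and $P^t_\alpha dz/R_\alpha$ are the quasi-momentum and quasi-energy differentials. In the spectral theory of condensates they give the density of states and its flux, and the kinetic equation becomes a conservation law for them \cite{ET,TW}. This law is the Whitham system in the form of \cite{FFM}. The modulation in Theorem \ref{main} satisfies it.

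\begin{proposition}
For $\alpha=\alpha(p)$ and small $|p|$,
\[
\partial_t\frac{P^x_\alpha(z)}{R_\alpha(z)}=\partial_x\frac{P^t_\alpha(z)}{R_\alpha(z)},\qquad
P^x_\alpha(\alpha_k)\,\partial_t\alpha_k=P^t_\alpha(\alpha_k)\,\partial_x\alpha_k\quad(k=1,2).
\]
\end{proposition}

\begin{proof}
Let $\mathcal V=\Re(f_p-2g[f_p,q_p])$. By Lemma \ref{l:lin}, it changes sign on continuation through the cut, and $\mathcal V-\Re f_p$ vanishes on $\R\cup\{\infty\}$. By \eqref{match}, near $A_k$,
\[
\partial_{p_j}\mathcal V=2\Re\Big(\sqrt{\beta_k^2-4\Phi_k}\;\partial_{p_j}\beta_k\Big).
\]
Thus $\partial_{p_1}\mathcal V$ and $\partial_{p_2}\mathcal V$ extend to odd harmonic functions on $\mathcal A_\alpha$. By uniqueness they are the functions $U_{(0,1,0)}$ and $U_{(0,0,1)}$ of that annulus. Equate the mixed derivatives and apply $\partial_z$ to get the first identity. Multiply it by $R_\alpha^3$ and set $z=\alpha_k$ to get the second.
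\end{proof}

By \eqref{alpha}, this solution of the Whitham equations is not constant.

\appendix
\section{Technical results}

\subsection{Proof of Proposition \ref{p:adm}}\label{a:adm}

For $\ell=0$ the zero set is the non-real spectrum of the elliptic wave, whose possible shapes are known \cite{GJZZ}. The following argument treats all $\ell\ge0$ at once.

Write $U=U_\bv$. Near $\infty$ on the first sheet, $U=\ell+2|x|\Im z+O(\Im z/|z|^2)$, which is positive. On the two copies of $\R$ we have $U=\pm\ell$. By the maximum principle, $\{U>0\}\subset\mathcal A$ has no component other than the one adjacent to that point at infinity. Since $U$ is odd, the projection of $\{U>0\}$ is the complement in $\C_+$ of the zero set $Z$. Hence $Z$ is bounded and $\C_+\setminus Z$ is connected.

By reflection across $\R$, the closure of $Z$ is a finite graph with analytic edges. The degree of $A_k$ is the order of the zero of $\varphi_k^2$, which is odd. Every other vertex in $\C_+$ has positive even degree. Identify all real points of the graph, if there are any, to one vertex. Its degree is even, because the degrees have an even sum.

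The resulting graph has no cycle, since a cycle would disconnect $\C_+$. Its only possible leaves are $A_1$ and $A_2$. It is therefore a single path from $A_1$ to $A_2$. So $Z_\bv$ is a simple arc, and $\varphi_k^2$ has a simple zero, which means that $P_\bv(A_k)\ne0$.

Suppose that $Z_\bv\subset\cU$. Let $\Omega$ be the part in $\C_+$ of a thin lens around $Z_\bv$, with the prescribed corners at $A_1$ and $A_2$. If $Z_\bv$ meets $\R$, we arrange that $\partial\Omega\cap\R$ is a segment containing $Z_\bv\cap\R$ in its interior. Let $\Sigma$ be a crosscut that follows $Z$ near its ends.

The set $\C_+\setminus(\Omega\cup\{A_1,A_2\})$ is connected and unbounded, and it misses $Z\cup\Sigma$. Hence $U>0$ on it. This gives the second condition of Definition \ref{adm}, except near the two ends of the real segment when $\ell=0$. There $U\ge c\Im z$ by Hopf's lemma.

In the horizontal case, place the cut on $\eta$ and let $z=|A|e^{i\gamma}$. Then $R^2=2|A|^2z^2(\cos2\gamma-\cos2\vartheta)$, with $R(|A|)>0$ and $R(i|A|)<0$. So there is a positive weight $\varpi(\gamma)$ with
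\[
dz/R=i\varpi\,d\gamma\quad(0<\gamma<\vartheta),\qquad dz/R=\varpi\,d\gamma\quad(\vartheta<\gamma\le\pi/2).
\]
Thus $U_{(1,0,0)}=1-\frac4\pi\Im u$ decreases from $1$ to $0$ on the first interval, and vanishes on the second.

Next consider $U_{(0,-1,0)}=2\Im\int_A^z(s^2+\chi)\,ds/R$. It vanishes at $\gamma=0$ and at $\gamma=\vartheta$. In between, its derivative is $2(|A|^2\cos2\gamma+\chi)\varpi$. The bracket is strictly decreasing, so it changes sign exactly once. Hence $U_{(0,-1,0)}\ge0$ on $[0,\vartheta]$, and $a^2-b^2+\chi=|A|^2\cos2\vartheta+\chi<0$. On the second interval the derivative is $2|A|^2\varpi\sin2\gamma\ge0$.

Both functions are even under $z\mapsto-\bar z$. So $U\ge0$ on the whole half-circle, and $U>0$ outside it by the maximum principle. This proves the last two assertions. \qed

\subsection{Proof of Lemma \ref{l:K}}\label{a:K}

Expansions of this type are classical; see \cite{Temme}, where integrals like the one below are used. We give a proof because we need uniformity in the arguments of both $\zeta$ and $s$.

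The substitution $\zeta\mapsto-\zeta$ at fixed $\mu$ does not change $\bF,\bG,\phi,\hat\mu$. So we may assume that $\Re\zeta\le0$. Then $\bK^\circ=\bK(\zeta,s)$, with $\arg s=2\arg\mu-\arg(-\zeta)$. For $s>0$ we start from \cite[13.4.4]{DLMF},
\[
\Gamma(\tfrac12-\zeta)\,\mathrm U(\tfrac12-\zeta,1,s)=\int_0^\infty e^{-sv}v^{-1/2-\zeta}(1+v)^{\zeta-1/2}dv ,
\]
and put $v=1/(e^\tau-1)$. This gives
\begin{equation}\label{int}
\bK=\int_0^\infty\binom1{-\frac s2\coth\frac\tau2}\frac{e^{\mathcal F(\tau)}\,d\tau}{2\sinh\frac\tau2},\qquad
\mathcal F(\tau)=\zeta\tau-\frac s2\coth\frac\tau2 .
\end{equation}
By rotation of the contour, \eqref{int} holds for every $\arg s$ on any path of the following kind. It leaves $0$ with $|\arg\tau-\arg s|\le\pi/3$, stays in $0<|\tau|\le1$, and then runs from the unit circle to $\infty$ along the ray $\arg\tau=-\frac12\arg(-\zeta)$. Here $\arg\tau$ is followed continuously.

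The point $\tau_*=2\operatorname{arsinh}(\epsilon/2)=\epsilon(1+O(\epsilon^2))$ is a saddle of $\mathcal F$, with
\[
\mathcal F(\tau_*)=\zeta(\tau_*+\sinh\tau_*)=-\phi/2,\qquad \mathcal F''(\tau_*)=-2\hat\mu/\epsilon^2 .
\]
Take $\arg\epsilon=\arg\mu-\arg(-\zeta)$, and use the path
\[
\tau=\tau_*\big(y+\sqrt{1+y^2}\big)^2,\qquad y\in e^{-\frac{3i}8\arg\mu}\,\R,
\]
stopped when $|\tau|$ first equals $1$. Up to errors that tend to $0$ with $\epsilon$, it starts in the direction $\arg s-\frac14\arg\mu$, and it ends where $\arg(-\zeta\tau)=\frac14\arg\mu$. We complete it by an arc of the unit circle and the ray above.

On the arc and the ray $|\arg(-\zeta\tau)|\le\pi/3$, and $\coth(\tau/2)$ and $1/\sinh(\tau/2)$ are bounded. These pieces therefore contribute $O((1+|s|)e^{-|\zeta|/2+C|s|})$. This is absorbed in the error term, since $|s|\le\epsilon_0^2|\zeta|$ and $|\phi|\le5|\mu|\le5\epsilon_0|\zeta|$.

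On the main piece, write $\frac12\coth\frac\tau2=1/\tau+\varkappa(\tau)$, where $\varkappa$ is analytic for $|\tau|<2\pi$. Let $\varkappa_2$ be the second divided difference of $\varkappa$ at $\tau,\tau_*,\tau_*$. It is bounded for $|\tau|\le1$. Since $\mathcal F'(\tau_*)=0$ and $(\tau-\tau_*)^2=4y^2\tau\tau_*$,
\[
\mathcal F(\tau)-\mathcal F(\tau_*)=-4\mu y^2\,\mathfrak a(y),\qquad
\mathfrak a=\frac\epsilon{\tau_*}\big(1+\tau\tau_*^2\varkappa_2\big)=1+O(\epsilon^2),
\]
uniformly on this piece. As $|\arg(\mu y^2)|\le\pi/4$, the real part of the left side is at most $-2|\mu||y|^2$. The main piece of \eqref{int} equals
\[
e^{-\phi/2}\begin{pmatrix}1&0\\0&\mu\end{pmatrix}\int e^{-4\mu y^2\mathfrak a(y)}\,\mathfrak b(y)\,dy,\qquad
\mathfrak b=\frac{\tau}{\sqrt{1+y^2}\,\sinh\frac\tau2}\binom1{-\frac\epsilon2\coth\frac\tau2}=O(1+|y|).
\]
The functions $\mathfrak a$ and $\mathfrak b$ are analytic in $(y,\epsilon^2)$ near $(0,0)$. Laplace's method therefore gives a uniform expansion in powers of $1/\mu$, with coefficients analytic in $\epsilon^2$. Its leading term is $\sqrt\pi e^{-\phi/2}\hat\mu^{-\sigma_3/2}(1,-1)^\top$.

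The next coefficient differs by $O(\epsilon^2)$ from its value at $\epsilon=0$. At $\epsilon=0$ the last display, taken over the whole line, is $(2K_0(2\mu),-2\mu K_1(2\mu))^\top$, where $K_0,K_1$ are the modified Bessel functions. Their relative corrections are $-1/(16\mu)$ and $3/(16\mu)$ \cite[10.40.2]{DLMF}. This proves the lemma. \qed

\end{document}
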